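\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbC}{\mathbb C}
\newcommand{\frh}{\mathfrak h}\newcommand{\one}{\mathbf 1}
\newcommand{\rme}{\mathrm e}\newcommand{\rmi}{\mathrm i}
\newcommand{\hW}{\widehat W}\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uMob}{\overline{\mathrm{M\ddot ob}}}
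\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Extensions of two-dimensional Heisenberg conformal nets\\ and ergodic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\frh$ be a finite-dimensional real Hilbert space with an orthogonal projection $p$. We classify all local conformal extensions of the associated two-dimensional Heisenberg net, with no assumption on their spectrum. They correspond bijectively to the ergodic probability-preserving actions of $\frh$ whose spectrum is even for the indefinite form defined by $p$. The lattice nets of Adamo, Giorgetti and Tanimoto are exactly the conformal extensions with the split property, and we determine the maximal extensions. Every ergodic flow defines a conformal net with central charges $(1,1)$. In particular, there are extensions with continuous charge spectrum, and they are not determined by that spectrum and its multiplicity.

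More generally, we show that arbitrary two-dimensional conformal nets containing the Heisenberg net correspond bijectively to nets with an action of $\frh$ and a twisted form of locality. This gives a current-current deformation of every such net.
\end{abstract}

\section{Introduction}
A two-dimensional conformal net is an extension of the tensor product of its chiral components. One can therefore try to classify such nets by fixing the chiral components and finding all their local extensions. For completely rational components this is an algebraic problem, which was solved for the maximal nets with $c<1$ by Kawahigashi and Longo \cite{KL04}. There are also methods for extensions of infinite index \cite{DVG18,AGT23,Xu26}, provided that the vacuum Hilbert space is a direct sum of irreducible sectors. Without rationality, direct integrals have to be allowed as well. The basic example is the Heisenberg net, whose sectors form a real vector space \cite{BMT88}. Its representation category, including direct integrals, was recently described in rank one by Mar\'in-Salvador \cite{Mar26}.

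Let $\frh$ be a finite-dimensional real Hilbert space and $p$ an orthogonal projection, with $\bar p=1-p$. Let $\cA$ be the two-dimensional net whose chiral components are the Heisenberg nets of $p\frh$ and $\bar p\frh$, and put $(\lambda|\mu)=(p\lambda,p\mu)-(\bar p\lambda,\bar p\mu)$. Adamo, Giorgetti and Tanimoto \cite{AGT25} constructed an extension $\cA_Q$ for each even lattice $Q\subset\frh$. Adapting the method of Buchholz, Mack and Todorov \cite{BMT88}, they proved that a conformal extension is of this form under two assumptions: the Hilbert space is a direct sum of sectors of $\cA$, and the charges which occur form a discrete set \cite[Theorem 5.5]{AGT25}. Some extensions with a non-discrete group of charges were already known \cite[Section 6]{MTW18}. The general classification was left open in \cite{AGT25}. So was the question whether the nets of the compactified free boson are maximal \cite[Example 3.3]{AGT25}.

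In this work we remove both assumptions. One might expect the answer to be a list of subgroups of $\frh$, but there are many more extensions. Our main result, Theorem \ref{th:main}, is a bijection
\[
\left\{\begin{array}{c}\text{conformal extensions of }\cA\\ \text{up to unitary equivalence}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{ergodic probability-preserving actions of }\frh\\ \text{with even spectrum, up to conjugacy}\end{array}\right\}.
\]
Here the spectrum is even if $(\lambda|\lambda)\in2\bbZ$ for all its points. The net $\cA_X$ associated with an action $X$ acts on the tensor product of the Fock space with $L^2(X)$, and its charge operator is the generator of the action. Intermediate nets correspond to factors of $X$, and automorphisms of the extension correspond to automorphisms of $X$. Separability is not assumed. An extension is conformal exactly when it is irreducible, so all irreducible local extensions are covered.

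The earlier examples come from the simplest actions. Direct sums of sectors correspond to pure point spectrum, and they are classified by arbitrary even subgroups of $\frh$. The discreteness assumption of \cite{AGT25} turns out to be equivalent to the split property. The maximal conformal extensions are those associated with maximal even lattices of full rank, which answers the question above affirmatively. On the other hand, if $(\cdot|\cdot)$ has a non-zero null vector, every ergodic flow gives an extension. For $\dim p=\dim\bar p=1$, the nets of two faithful flows are isomorphic only if the flows are conjugate up to time reversal. Thus a classification of all two-dimensional conformal nets with $c=1$ would contain that of ergodic flows.

We deduce the classification from a structure theorem for all extensions, conformal or not (Theorem \ref{th:general}). It says that the oscillator modes can be removed from the local algebras, leaving a net on the space of lowest weight vectors whose locality is twisted by the charge. The idea comes from vertex algebras. It goes back to the vacuum space construction of Dong and Lepowsky \cite{DL93}, and Moriwaki \cite{Mor23} proved the corresponding equivalence for full vertex algebras with diagonalizable charge and used it to construct current-current deformations. We obtain these deformations for nets in the same way. Our proof is different, because for continuous spectrum there are no operators of sharp charge, which are the starting point in \cite{BMT88,AGT25,Mor23}. Instead, we use local gauge transformations to write each local algebra as a crossed product, and we split the fixed point algebra by a theorem of Ge and Kadison.

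The plan is the following. Section \ref{sec:prelim} fixes the definitions and states three results on von Neumann algebras that we need. In Section \ref{sec:construction} we construct an extension from each twisted net. In Section \ref{sec:classification} we prove that every extension arises in this way, and we identify the conformal ones with ergodic actions. Section \ref{sec:consequences} treats point spectrum, the split property, maximality and the examples with continuous spectrum.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two-dimensional conformal nets}\label{sec:nets}
We use the notion of conformal net of \cite{KL04}, \cite[Section 2.1]{AGT25}. Such a net extends to the Einstein cylinder, and we describe it on the universal cover $\bbR^2$ of the cylinder, in lightcone coordinates.

The universal cover of $\mathrm{Diff}_+(S^1)$ is the group of diffeomorphisms of $\bbR$ commuting with $R_{2\pi}$, where $R_t$ is the translation by $t$. Its unit is denoted by $\iota$. Let $\cG$ be the product of two copies of this group, with elements $\gamma=\gamma_+\times\gamma_-$. Put $\cG_0=\uMob\times\uMob$ and $\rho=R_{2\pi}\times R_{-2\pi}$. A \textbf{double cone} is a set $O=I_+\times I_-$ with $I_\pm=(a_\pm,b_\pm)$ and $0<b_\pm-a_\pm<2\pi$. We also regard $I_\pm$ as intervals of $S^1=\bbR/2\pi\bbZ$. The spacelike complement of $O$ in the cylinder $\bbR^2/\rho^{\bbZ}$ is represented by
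\[
 O':=(b_+,a_++2\pi)\times(b_--2\pi,a_-).
\]

A \textbf{conformal net} $(\cB,U,\Omega)$ consists of von Neumann algebras $\cB(O)$ on a Hilbert space $\cH$, a strongly continuous projective unitary representation $U$ of $\cG$, and a unit vector $\Omega$, subject to the axioms below. On $\cG_0$ we always take the unique lift of $U$ to a true representation.
\begin{enumerate}[{(CN}1{)}]
\item \textbf{Isotony:} $\cB(O_1)\subset\cB(O_2)$ for $O_1\subset O_2$.
\item \textbf{Locality:} $\cB(O')\subset\cB(O)'$.
\item \textbf{Covariance:} $\Ad U(\gamma)(\cB(O))=\cB(\gamma O)$, and $U(\gamma)\in\cB(O)'$ if $\gamma$ fixes $O$ pointwise.
\item \textbf{Positive energy:} $U(R_{t_+}\times R_{t_-})=\rme^{\rmi(t_+L^++t_-L^-)}$ with $L^\pm\ge0$.
\item \textbf{Vacuum:} $\Omega$ spans the $\cG_0$-invariant vectors and is cyclic for each $\cB(O)$.
\item \textbf{Periodicity:} $U(\rho)=\one$.
\end{enumerate}
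An \textbf{isomorphism} of nets is a unitary intertwining the local algebras, the projective representations and the vacua.

The vector $\Omega$ is separating for $\cB(O)$, and Haag duality $\cB(O')=\cB(O)'$ holds \cite{BGL93}, \cite[Section 2]{KL04}. We write $O_1\Subset O$ if $\overline{O_1}\subset O$. Taking $\gamma_n\to\iota\times\iota$ in $\cG_0$ with $\gamma_nO\Subset O$, we see that isotony and covariance imply
\begin{equation}\label{eq:inner}
 \cB(O)=\bigvee_{O_1\Subset O}\cB(O_1).
\end{equation}
The net has the \textbf{split property} if there is a type I factor between $\cB(O_1)$ and $\cB(O)$ whenever $O_1\Subset O$.

We recall a standard fact about unitary representations of $\uMob$. If the generator $L$ of rotations is bounded below, then it is positive, and $\ker L$ is the space of invariant vectors. To see positivity, write $2L=P+K$ on smooth vectors, where $P$ and $K$ generate translations and special conformal transformations. Conjugation by dilations shows that the operators $\rme^tP+\rme^{-t}K$ have a common lower bound, so $P,K\ge0$.

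\subsection{The Heisenberg net and its extensions}\label{sec:heis}
Fix a real Hilbert space $\frh$ of dimension $N\geq 1$, with scalar product $(\cdot,\cdot)$, and an orthogonal projection $p$. Put $\frh_+=p\frh$ and $\frh_-=\bar p\frh$, and write $\lambda=\lambda_++\lambda_-$ accordingly. Thus $(\lambda|\mu)=(\lambda_+,\mu_+)-(\lambda_-,\mu_-)$. A subset of $\frh$ is \textbf{even} if $(\lambda|\lambda)\in2\bbZ$ for all its elements. A \textbf{lattice} is a discrete subgroup of $\frh$, of any rank.

We write $\av f=\frac1{2\pi}\int_0^{2\pi}f(t)dt$, and $\dot f$ for the derivative. A \textbf{pair} $k=(k_+,k_-)$ of real numbers or real functions acts on $\frh$ by $k\lambda=k_+\lambda_++k_-\lambda_-$. Products, derivatives, means and compositions with elements of $\cG$ are taken separately in the two components, both for pairs and for $\frh$-valued functions.

Let $\cS=C^\infty(S^1,\frh)$ and $\sigma(f,g)=\av{(f,\dot g)}$. The one-particle space is the completion $H^{1/2}(S^1,\frh)/\frh$ of $\cS/\frh$ in the norm $\|f\|^2=\sum_{m>0}m|f_m|^2$, where $f_m$ are the Fourier coefficients. On its Fock space $\cF=\cF_+\otimes\cF_-$, with vacuum $\Omega_0=\Omega_+\otimes\Omega_-$, the Weyl operators $W(f)=\rme^{\rmi J(f)}$ act irreducibly and satisfy
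\begin{equation}\label{eq:weyl}
 W(f)W(g)=\rme^{-\frac\rmi2\sigma(f,g)}W(f+g),\qquad \Ad W(g)(W(f))=\rme^{\rmi\sigma(f,g)}W(f).
\end{equation}
For constant $f$ we have $W(f)=\one$. Let $\cS(O)$ consist of the functions with $\supp f_\pm\subset I_\pm$. The \textbf{Heisenberg net}, denoted by $\cA_{\frh_p}$ in \cite{AGT25}, is
\[
 \cA(O):=\{W(f):f\in\cS(O)\}''=\cA_+(I_+)\otimes\cA_-(I_-).
\]
It is a conformal net with a representation $U_0$ such that $\Ad U_0(\gamma)(W(f))=W(f\circ\gamma^{-1})$. We denote its rotation generators by $L_0^\pm$. The chiral nets $\cA_\pm$ on $S^1$ consist of factors and satisfy Haag duality and the split property \cite{BGL93,MTW18}.

The following are the notions of \cite[Sections 2.1.3, 4.2 and 5]{AGT25}. We say that $\gamma\in\cG$ is \textbf{supported in $O$} if $\gamma_\pm$ is the identity outside a closed subset of $I_\pm+2\pi\bbZ$. As $O$ varies, these elements generate $\cG$.

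\begin{definition}
An \textbf{extension} of $\cA$ is a conformal net $(\cB,U,\Omega)$ with locally normal representations $\tau_\pm$ of $\cA_\pm$ on $\cH$ such that
\[
 \tau_\pm(\cA_\pm(I_\pm))\subset\cB(I_+\times I_-),\qquad \Ad U(\gamma)\circ\tau_\pm=\tau_\pm\circ\Ad U_0(\gamma).
\]
We put $\hA(O)=\tau_+(\cA_+(I_+))\vee\tau_-(\cA_-(I_-))$. The extension is \textbf{conformal} if $U(\gamma_+\times\iota)\in\tau_+(\cA_+(I_+))$ and $U(\iota\times\gamma_-)\in\tau_-(\cA_-(I_-))$ whenever $\gamma$ is supported in $O$. It is \textbf{irreducible} if $\hA(O)'\cap\cB(O)=\bbC\one$. An \textbf{equivalence} of extensions is an isomorphism of nets which intertwines $\tau_\pm$.
\end{definition}

An \textbf{intermediate net} is an isotonous $U$-covariant family of von Neumann algebras between $\hA(O)$ and $\cB(O)$. Restricted to the subspace that it generates from $\Omega$, it is again an extension.

\subsection{Three results on von Neumann algebras}\label{sec:tools}
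We use the following theorems.
\begin{itemize}
\item \textbf{Araki's theorem} \cite{Ara63}. For a closed real subspace $K$ of the one-particle space, put $R(K)=\{W(v):v\in K\}''$. Then $R(K_1)\vee R(K_2)=R(\overline{K_1+K_2})$ and $R(K_1)\cap R(K_2)=R(K_1\cap K_2)$.
\item \textbf{Landstad's theorem} \cite{Lan79}. Let $\beta$ be a continuous action of $\frh$ on a von Neumann algebra $M$. Suppose that $s\mapsto w_s\in M$ is a continuous unitary representation of $\frh$ with $\beta_\lambda(w_s)=\rme^{\rmi(s,\lambda)}w_s$. Then $M$ is generated by the fixed point algebra $M^\beta$ and the $w_s$.
\item \textbf{The Ge--Kadison theorem} \cite{GK96}, see also \cite{SZ99}. If $\cN$ is a factor and $M$ is a von Neumann algebra with $\cN\otimes\one\subset M\subset\cN\otimes B(\cK)$, then $M=\cN\otimes\cD$ for a von Neumann algebra $\cD$ on $\cK$.
\end{itemize}

\section{Two-dimensional extensions}\label{sec:construction}

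\subsection{Representations with arbitrary charge spectrum}
A \textbf{charge space} is a Hilbert space $\cK$ with a continuous unitary representation $V(s)=\rme^{\rmi(s,q)}$ of $\frh$. We denote by $E$ the spectral measure of the $\frh$-valued generator $q$, and put
\[
 \alpha_s=\Ad V(s),\qquad Z=\rme^{\frac{\rmi\pi}2(q|q)}.
\]
A von Neumann algebra on $\cK$ is \textbf{invariant} if every $\alpha_s$ maps it onto itself. On $\cF\otimes\cK$ we define
\begin{equation}\label{eq:hatW}
 \hW(f):=W(f)\otimes V(\av f),\qquad \hA(O):=\{\hW(f):f\in\cS(O)\}''.
\end{equation}

Fix an orthonormal basis $\{e_j\}$ of $\frh$ contained in $\frh_+\cup\frh_-$, and put $q_j=(e_j,q)$. Let $k$ be a pair of smooth periodic functions. As $\sigma(k\lambda,k\mu)=0$, the operators $W(k\lambda)$, $\lambda\in\frh$, form a unitary representation of $\frh$. They generate an abelian von Neumann algebra $\cX_k$. For such $k$, and for a pair of numbers $a$, we set
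\[
 W(kq):=\exp\Big(\rmi\sum_jJ(ke_j)\otimes q_j\Big),\qquad D(a):=\one\otimes\rme^{\frac\rmi2(q,aq)}.
\]

We will diagonalize either tensor factor. If we diagonalize $q$, then $W(kq)$ is the function $\lambda\mapsto W(k\lambda)$. For the other factor, let $\Phi=(\Phi_j)$ be any strongly commuting self-adjoint operators on $\cF$, generating an algebra $\cX$, and let $u=\exp(\rmi\sum_j\Phi_j\otimes q_j)$. If we diagonalize $\Phi$, then $\Ad u(\one\otimes c)$ is the function $s\mapsto\alpha_s(c)$. It belongs to $\cX\otimes B(\cK)$, and it commutes with $\one\otimes\cD'$ when $c$ lies in an invariant algebra $\cD$. The same applies to $u^*$. Hence
\begin{equation}\label{eq:calculus}
 (\cX\otimes\one)\vee\Ad u(\one\otimes\cD)=\Ad u(\cX\otimes\cD)=\cX\otimes\cD\qquad\text{for invariant }\cD.
\end{equation}

A \textbf{profile} is a pair $F$ of smooth functions on $\bbR$ with $F_\pm(t+2\pi)=F_\pm(t)+2\pi$. It is \textbf{localized in $O$} if $F_\pm$ vanishes near $[b_\pm-2\pi,a_\pm]$. In this case $F_\pm$ goes from $0$ to $2\pi$ inside $I_\pm$. Such an $F$ is localized in every larger double cone, and $F\circ\gamma^{-1}$ is localized in $\gamma O$. If $\gamma$ fixes $O$ pointwise, then $F\circ\gamma^{-1}=F$. For any profile, let $k_F=F-\iota$ and
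\[
 T_F:=W(-k_Fq)\,D(-\av{k_F}).
\]
This unitary belongs to $B(\cF)\otimes V(\frh)''$ and is the identity on $\cF\otimes\ker q$. The factor $D$ is chosen so that the exponent in \eqref{eq:T2} below is invariant under reparametrization.

\begin{lemma}
For profiles $F,G$ and $f\in\cS$,
\begin{align}
 T_F^*\hW(f)T_F&=W(f)\otimes V(\av{\dot Ff}),\label{eq:T1}\\
 T_F^*T_G&=W((F-G)q)\,D(\av{(F-G)\dot F}).\label{eq:T2}
\end{align}
\end{lemma}
\begin{proof}
We diagonalize $q$ and compute at $q=\lambda$. By \eqref{eq:weyl}, $\Ad W(k_F\lambda)$ multiplies $W(f)$ by $\exp\rmi(\av{\dot k_Ff},\lambda)$. Since $\dot F=1+\dot k_F$, this gives \eqref{eq:T1}. Again by \eqref{eq:weyl},
\[
 T_F^*T_G=W((F-G)q)\,D\big(\av{k_F-k_G}+\av{k_F\dot k_G}\big).
\]
Integration by parts gives $\av{k_F\dot k_G}=\av{(k_F-k_G)\dot k_F}$, and \eqref{eq:T2} follows.
\end{proof}

Let $G$ be localized in $O'$. By \eqref{eq:T1}, the map
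\begin{equation}\label{eq:tau}
 \tau_O(x):=T_G(x\otimes\one)T_G^*,\qquad x\in\cA(O),
\end{equation}
is an isomorphism onto $\hA(O)$ sending $W(f)$ to $\hW(f)$. So it does not depend on $G$, and its restrictions define locally normal representations $\tau_\pm$ of $\cA_\pm$.

\begin{lemma}\label{lm:Uq}
The operator $U_q(\gamma):=T_{F\circ\gamma^{-1}}(U_0(\gamma)\otimes\one)T_F^*$ does not depend on the profile $F$. It defines a strongly continuous projective representation of $\cG$, which is a true representation on $\cG_0$. Moreover:
\begin{enumerate}[(1)]
\item $\Ad U_q(\gamma)(\hW(f))=\hW(f\circ\gamma^{-1})$.
\item $U_q(\gamma)=\tau_O(U_0(\gamma))$ if $\gamma$ is supported in $O$.
\item The rotation generators of $U_q$ are $L_0^\pm\otimes\one+\one\otimes\frac12|q_\pm|^2$. In particular $U_q(\rho)=\one\otimes Z^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:T2} and a change of variables, $\Ad(U_0(\gamma)\otimes\one)$ maps $T_F^*T_G$ to $T_{F\circ\gamma^{-1}}^*T_{G\circ\gamma^{-1}}$. This is the independence of $F$. If we compute $U_q(\gamma_2)$ with $F$ and $U_q(\gamma_1)$ with $F\circ\gamma_2^{-1}$, we see that $U_q$ is a projective representation with the same multiplier as $U_0$. Continuity follows from that of $U_0$ and $W$ by dominated convergence.

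Statement (1) follows from \eqref{eq:T1}, since $\av{\dot Ff}$ is unchanged when $F$ and $f$ are both composed with $\gamma^{-1}$. For (2), use a profile localized in $O'$, and note that $U_0(\gamma)\in\cA(O)$ by Haag duality. For (3), take $F=\iota$ and note that $T_{\iota-t}=D(t)$ for a pair of numbers $t$.
\end{proof}

\begin{lemma}\label{lm:energy}
Let $U_\cC$ be a strongly continuous projective representation of $\cG$ on $\cK$ by unitaries commuting with $V$, and let $U(\gamma)=U_q(\gamma)(\one\otimes U_\cC(\gamma))$. Then $U$ has positive energy if and only if $U_\cC$ does. In that case the $\cG_0$-invariant vectors of $U$ are the vectors $\Omega_0\otimes\eta$ with $\eta$ fixed by $V$ and by $U_\cC(\cG_0)$.
\end{lemma}
\begin{proof}
The two factors of $U$ commute. With $L_\cC^\pm$ the rotation generators of $U_\cC$, the operator $L^\pm$ is the sum of the strongly commuting operators $L_0^\pm$, $\frac12|q_\pm|^2$ and $L_\cC^\pm$. So $L_\cC^\pm\ge0$ implies $L^\pm\ge0$. Conversely, if $L^\pm\ge0$, then $L_\cC^\pm\ge-r^2/2$ on the $U_\cC$-invariant subspace $E(\{|\lambda|\le r\})\cK$. By Section \ref{sec:nets} it is positive there, and $r$ is arbitrary. Finally, a vector is annihilated by $L^+$ and $L^-$ exactly when it is annihilated by each of the positive summands.
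\end{proof}

\subsection{Localizing operators on the charge space}
For a profile $F$ and $c\in B(\cK)$, put
\[
 \pi_F(c):=T_F(\one\otimes c)T_F^*.
\]
These operators take the place of the shift operators of \cite{AGT25}, but $c$ need not carry a definite charge. For $U$ as in Lemma \ref{lm:energy}, the definition of $U_q$ gives
\begin{equation}\label{eq:picov}
 \Ad U(\gamma)(\pi_F(c))=\pi_{F\circ\gamma^{-1}}\big(\Ad U_\cC(\gamma)(c)\big).
\end{equation}

\begin{lemma}\label{lm:indep}
Let $\cD$ be an invariant algebra. Then
\[
 \cM(O,\cD):=\hA(O)\vee\pi_F(\cD)
\]
is the same for all profiles $F$ localized in $O$.
\end{lemma}
\begin{proof}
Let $F,G$ be localized in $O$ and $k=F-G$, so that $ke_j\in\cS(O)$. Define $a_j\in\bbR$ by $\av{k\dot F}e_j=a_je_j$. Omitting tensor factors $\one$, put $\Phi_j=J(ke_j)$ and $Y_j=\Phi_j+a_jq_j$. All the operators $\Phi_j,q_l$ commute strongly. By \eqref{eq:T1}, $\rme^{\rmi tY_j}=T_F^*\hW(tke_j)T_F$. Hence
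\[
 \cR:=\{\rme^{\rmi tY_j}:t\in\bbR,\ 1\le j\le N\}''\vee(\one\otimes\cD)\subset T_F^*\big(\hA(O)\vee\pi_F(\cD)\big)T_F.
\]
By \eqref{eq:T2}, $T_F^*T_G=\prod_ju_j$, where $u_j=\exp\rmi(\Phi_jq_j+\frac12a_jq_j^2)$.

We claim that $\Ad u_j(\cR)\subset\cR$. As $u_j$ commutes with every $Y_l$, it suffices to consider $\one\otimes c$ with $c\in\cD$. If $a_j=0$, then $\Phi_j=Y_j$ and the claim follows from \eqref{eq:calculus}. If $a_j\ne0$, we complete the square:
\[
 u_j=\rme^{\rmi Y_j^2/(2a_j)}\,\rme^{-\rmi\Phi_j^2/(2a_j)}.
\]
The second factor commutes with $\one\otimes c$ and the first belongs to $\cR$, which proves the claim.

It follows that $T_F^*\pi_G(\cD)T_F\subset\cR$, so $\pi_G(\cD)\subset\hA(O)\vee\pi_F(\cD)$. Now exchange $F$ and $G$.
\end{proof}

Suppose that $F$ is localized in $O$ and $G$ in $O'$. Then $G_+=0$ on $I_+$ and $G_-=2\pi$ on $I_-$, so $\av{(F-G)\dot F}=(\pi,-\pi)$. Therefore
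\begin{equation}\label{eq:FG}
 T_F^*T_G=W(kq)(\one\otimes Z),\qquad k=F-G.
\end{equation}

\begin{lemma}\label{lm:local}
Let $\cD,\cD_1$ be invariant algebras.
\begin{enumerate}[(1)]
\item $\cM(O,\cD)$ and $\cM(O',\cD_1)$ commute if and only if $Z\cD_1Z^*\subset\cD'$.
\item If $F$ is localized in $O$, then $\pi_F^{-1}(\cM(O,\cD))=\cD$.
\item If $\xi\in\ker q$, then $\overline{\cM(O,\cD)(\Omega_0\otimes\xi)}=\cF\otimes\overline{\cD\xi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $F,G,k$ as in \eqref{eq:FG}. The algebras $\hA(O)$ and $\hA(O')$ commute. By \eqref{eq:T1}, $\pi_F(\cD)$ commutes with $\hA(O')$, and $\pi_G(\cD_1)$ with $\hA(O)$. So the only condition is that $\one\otimes\cD$ commute with
\[
 T_F^*\pi_G(\cD_1)T_F=\Ad W(kq)(\one\otimes Z\cD_1Z^*).
\]
As $\one\otimes\cD$ commutes with $\cX_k\otimes\one$, by \eqref{eq:calculus} this holds exactly when it commutes with $\cX_k\otimes Z\cD_1Z^*$.

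(2) The algebra $\tilde\cD=\pi_F^{-1}(\cM(O,\cD))$ is invariant, because $\one\otimes V(s)$ commutes with $T_F$ and normalizes $\cM(O,\cD)$. It contains $\cD$, and $\cM(O,\tilde\cD)=\cM(O,\cD)$. Applying both directions of (1) with $\cD_1=Z^*\cD'Z$, we get $\cD'\subset\tilde\cD'$.

(3) The right-hand side is invariant under $B(\cF)\otimes V(\frh)''$ and $\one\otimes\cD$, hence under $\cM(O,\cD)$. The vectors $\pi_F(c)\hW(f)(\Omega_0\otimes\xi)=T_F(W(f)\Omega_0\otimes c\xi)$, with $c\in\cD$ and $f\in\cS(O)$, are total in it.
\end{proof}

\subsection{The extension associated with a twisted net}
Consider a charge space $(\cK,V)$ together with invariant algebras $\cC(O)$ indexed by double cones, a representation $U_\cC$ as in Lemma \ref{lm:energy}, and a unit vector $\xi\in\ker q$.

\begin{definition}\label{def:twisted}
These data form a \textbf{twisted net} if $(\cC,U_\cC)$ satisfies (CN1), (CN3), (CN4) and the following:
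\begin{itemize}
\item[(TN2)] $Z\cC(O')Z^*\subset\cC(O)'$.
\item[(TN5)] $\xi$ spans the vectors fixed by both $V$ and $U_\cC(\cG_0)$, and is cyclic for each $\cC(O)$.
\item[(TN6)] $U_\cC(\rho)=Z^{-2}$.
\end{itemize}
An isomorphism of twisted nets is a unitary intertwining $V$, $\cC$, $U_\cC$ and $\xi$.
\end{definition}

In a twisted net, $\xi$ is separating for $\cC(O)$, because it is cyclic for $Z\cC(O')Z^*$.

\begin{theorem}\label{th:construction}
For data as above, put
\[
 \cA_\cC(O):=\cM(O,\cC(O)),\qquad U(\gamma):=U_q(\gamma)(\one\otimes U_\cC(\gamma)),\qquad\Omega:=\Omega_0\otimes\xi.
\]
Then $(\cA_\cC,U,\Omega)$ is a conformal net if and only if the data form a twisted net. In that case it is an extension of $\cA$, with $\tau_\pm$ given by \eqref{eq:tau}.
\end{theorem}
\begin{proof}
We compare the axioms one by one.
\begin{itemize}
\item For $O_1\subset O_2$, use a profile localized in $O_1$ for both regions. By Lemma \ref{lm:local}(2), (CN1) holds for $\cA_\cC$ if and only if it holds for $\cC$.
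\item (CN2) is equivalent to (TN2) by Lemma \ref{lm:local}(1).
\item By Lemma \ref{lm:Uq}(1), \eqref{eq:picov} and Lemma \ref{lm:indep},
\[
 \Ad U(\gamma)(\cA_\cC(O))=\cM\big(\gamma O,\Ad U_\cC(\gamma)(\cC(O))\big).
\]
If $\gamma$ fixes $O$ pointwise and $F$ is localized in $O$, then $\Ad U(\gamma)$ is trivial on $\hA(O)$ and maps $\pi_F(c)$ to $\pi_F(\Ad U_\cC(\gamma)(c))$. By Lemma \ref{lm:local}(2), (CN3) holds for $\cA_\cC$ if and only if it holds for $\cC$.
\item The two conditions (CN4) are equivalent by Lemma \ref{lm:energy}. When they hold, (CN5) is equivalent to (TN5) by the same lemma and Lemma \ref{lm:local}(3).
\item (CN6) is equivalent to (TN6) by Lemma \ref{lm:Uq}(3).
\end{itemize}
The last assertion follows from Lemma \ref{lm:Uq}(1), since $\one\otimes U_\cC(\gamma)$ commutes with every $\hW(f)$.
\end{proof}

\section{Classification of two-dimensional extensions}\label{sec:classification}

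\subsection{The Hilbert space of an extension}
We first put the representation of $\cA$ in the form \eqref{eq:hatW}. This step is known, cf.\ \cite[Section 2]{BMT88} and \cite{Mar26}. We include a proof which does not use separability.

\begin{lemma}\label{lm:fock}
For any extension of $\cA$ there are a charge space $\cK$ and an identification $\cH=\cF\otimes\cK$ under which $\tau_\pm$ are given by \eqref{eq:tau}. Moreover, $\Ad U(\gamma)(\hW(f))=\hW(f\circ\gamma^{-1})$ for all $f\in\cS$.
\end{lemma}
\begin{proof}
Given any two intervals of $S^1$, there is a double cone $O$ such that the first is the $+$ side of $O$ and the second is the $-$ side of $O'$. Hence $\tau_+$ and $\tau_-$ commute by locality.

Take a finite smooth partition of unity $\{\chi_i\}$ on $S^1$ with supports in arcs of length less than $\pi$. Any two of the supports lie in a common interval. For $f\in\cS$, list the functions $\chi_if_\pm$ as $f^1,\dots,f^m$, and define
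\[
 \hW(f):=\rme^{\frac\rmi2\sum_{j<l}\sigma(f^j,f^l)}\,\tau(W(f^1))\cdots\tau(W(f^m)),
\]
where $\tau$ is $\tau_+$ or $\tau_-$ as appropriate. Any two factors of this kind obey the same relations as on $\cF$. So $\hW$ satisfies \eqref{eq:weyl}, and it agrees with $\tau_\pm\circ W$ on $\frh_\pm$-valued functions supported in an interval. It is determined by these two properties, which implies the covariance formula. It is strongly continuous on $\cS$ by local normality. The operators $\hW(s)$, for constants $s\in\frh$, form a representation of $\frh$ commuting with all $\hW(f)$.

Let $L=L^++L^-$, and let $\cS_n\subset\cS$ be the trigonometric polynomials of degree at most $n$ and mean zero. By the Stone--von Neumann theorem, $\cH=\cF_n\otimes\cK_n$, where $\hW(\cS_n)$ acts on the Fock space $\cF_n$ of the first $n$ modes. Let $P_n\in\hW(\cS_n)''$ be the projection onto the vacuum of $\cF_n$. By covariance, $\rme^{\rmi tL}=\rme^{\rmi tH_n}\otimes\rme^{\rmi t\tilde H_n}$, where $H_n$ is the oscillator Hamiltonian. It annihilates the vacuum and is at least $1$ on its complement. If $\ell\ge0$ is the infimum of the spectrum of $L$, then $\tilde H_n\ge\ell$. So the non-zero spectral subspace of $L$ for $[\ell,\ell+1)$ is contained in
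\[
 \cK:=\bigcap_nP_n\cH.
\]
The same argument shows that every non-zero closed subspace invariant under $\hW(\cS)$ and $\rme^{\rmi tL}$ contains a non-zero vector of $\cK$.

For $\eta,\eta'\in\cK$ we have $\langle\eta,\hW(f)\eta'\rangle=\langle\Omega_0,W(f)\Omega_0\rangle\langle\eta,\eta'\rangle$ if $f\in\cS_n$, and by continuity whenever $\av f=0$. So $W(f)\Omega_0\otimes\eta\mapsto\hW(f)\eta$, for $\av f=0$, extends to an isometry $\cF\otimes\cK\to\cH$. The space $\cK$ is invariant under $\hW(s)$ and $\rme^{\rmi tL}$. Hence the orthogonal complement of the range is invariant under $\hW(\cS)$ and $\rme^{\rmi tL}$. It is orthogonal to $\cK$, so it is zero. With $V(s)=\hW(s)|_\cK$ we obtain \eqref{eq:hatW}.
\end{proof}

\subsection{Splitting the local algebras}
In this subsection $F$ is localized in $O$, $G$ is localized in $O'$, and $k=F-G$.

\begin{lemma}\label{lm:N}
The algebra $\cN:=\cA(O)\cap\cX_k'$ satisfies $\cN'\cap\cA(O)=\bbC\one$. In particular, it is a factor.
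\end{lemma}
\begin{proof}
Let $K(O)$ be the closure of $\cS(O)$ in the one-particle space. By Haag duality and Araki's theorem, $\cN'=\cA(O')\vee\cX_k=R(K(O')+k\frh)$. The sum is closed because $k\frh$ is finite-dimensional. By Araki's theorem again, it suffices to show that $(K(O')+k\frh)\cap K(O)=0$.

Let $v=v'+k\lambda$ belong to $K(O)$, with $v'\in K(O')$. Then $v_\pm$ is almost everywhere constant on $S^1\setminus I_\pm$, and $v'_\pm$ is almost everywhere constant on $I_\pm$. So $v_\pm$ equals $k_\pm\lambda_\pm$ plus a constant on $I_\pm$, and it is piecewise smooth on $S^1$. A piecewise smooth function in $H^{1/2}$ has no jumps, since a jump makes $\iint|v(t)-v(t')|^2\,|\rme^{\rmi t}-\rme^{\rmi t'}|^{-2}dt\,dt'$ diverge. The values of $k_\pm$ at the two ends of $I_\pm$ differ by $2\pi$, so $\lambda_\pm=0$. Then $v_\pm$ is piecewise constant without jumps, and $v=0$ modulo constants.
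\end{proof}

\begin{proposition}\label{pr:split}
Let $\cK$ be a charge space. Let $\cM$ be a von Neumann algebra on $\cF\otimes\cK$ with $\hA(O)\subset\cM\subset\hA(O')'$, normalized by $\hW(f)$ for every $f\in\cS$. Then $\cD:=\pi_F^{-1}(\cM)$ is invariant, and
\[
 \cM=\cM(O,\cD),\qquad \hA(O)'\cap\cM=\one\otimes\cD^\alpha.
\]
\end{proposition}
\begin{proof}
Put $M=T_F^*\cM T_F$ and $A=T_F^*\hA(O)T_F$. By \eqref{eq:T1}, $T_F^*\hA(O')T_F=\cA(O')\otimes\one$. So Haag duality for $\cA$ gives
\[
 A\subset M\subset\cA(O)\otimes B(\cK).
\]
The algebra $M$ is normalized by $W(f)\otimes V(\av{\dot Ff})$ for all $f\in\cS$. Taking $f$ constant, we see that it is normalized by $\one\otimes V(s)$. Hence $\cD$ is invariant, and $M$ is also normalized by every $W(f)\otimes\one$. In particular,
\[
 \beta_\lambda:=\Ad(W(k\lambda)\otimes\one)
\]
is a continuous action of $\frh$ on $M$.

Choose a pair $u$ of smooth functions on $S^1$ with $\supp u_\pm\subset I_\pm$ and $u_\pm=1$ on $\supp\dot F_\pm$. Then
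\[
 w_s:=T_F^*\hW(us)T_F=W(us)\otimes V(s)
\]
is a continuous unitary representation of $\frh$ in $A$. As $\dot G_\pm$ vanishes on $I_\pm$, we have $\sigma(us,k\lambda)=(s,\lambda)$. Thus $\beta_\lambda(w_s)=\rme^{\rmi(s,\lambda)}w_s$, and Landstad's theorem gives $M=M^\beta\vee A$.

Next we determine $M^\beta$. It commutes with $\cX_k\otimes\one$, so it is contained in $\cN\otimes B(\cK)$. For $x\in\cN$, \eqref{eq:tau} and \eqref{eq:FG} give
\[
 T_F^*\tau_O(x)T_F=\Ad W(kq)(x\otimes\one)=x\otimes\one.
\]
So $\cN\otimes\one\subset A\cap M^\beta$. By Lemma \ref{lm:N} and the Ge--Kadison theorem, $M^\beta=\cN\otimes\cD_1$ for some $\cD_1$, and $\cD_1\subset\cD$ by the definition of $\cD$. Therefore $M=A\vee(\one\otimes\cD)$, which is the first formula.

An element of $A'\cap M$ commutes with $\cN\otimes\one$. By Lemma \ref{lm:N} it has the form $\one\otimes c$, and then $c\in\cD$. It also commutes with the $w_s$, so $c\in\cD^\alpha$. Conversely, $\one\otimes\cD^\alpha$ commutes with $A$ and with $T_F$. This proves the second formula.
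\end{proof}

\begin{lemma}\label{lm:gauge}
If $\cB$ is an extension, or an intermediate net of an extension, then $\cB(O)$ satisfies the assumptions of Proposition \ref{pr:split}.
\end{lemma}
\begin{proof}
The two inclusions are clear. Let $f\in\cS$ and $O_1\Subset O$. Write $f=g+g'$ with $g\in\cS(O)$ and $g'\in\cS(O_1')$. By locality,
\[
 \Ad\hW(f)(\cB(O_1))=\Ad\hW(g)(\cB(O_1))\subset\cB(O).
\]
Now use \eqref{eq:inner}, and apply the same argument to $-f$.
\end{proof}

\subsection{Arbitrary extensions}
\begin{theorem}\label{th:general}
Every extension of $\cA$ is equivalent to $\cA_\cC$ for a twisted net $\cC$. The equivalences from $\cA_{\cC_1}$ to $\cA_{\cC_2}$ are exactly the operators $\one\otimes S$, where $S$ is an isomorphism from $\cC_1$ to $\cC_2$.
\end{theorem}
\begin{proof}
Let $(\cB,U,\Omega)$ be an extension, and write $\cH=\cF\otimes\cK$ as in Lemma \ref{lm:fock}. By Lemma \ref{lm:Uq}(1), $U_q(\gamma)^*U(\gamma)$ commutes with $\hW(\cS)''=B(\cF)\otimes V(\frh)''$. So it equals $\one\otimes U_\cC(\gamma)$ for a unitary $U_\cC(\gamma)$ commuting with $V$. These operators commute with $U_q(\cG)$, so $U_\cC$ is a strongly continuous projective representation. By Lemma \ref{lm:energy}, $\Omega=\Omega_0\otimes\xi$ with $\xi\in\ker q$. By Lemma \ref{lm:gauge} and Proposition \ref{pr:split}, $\cB(O)=\cM(O,\cC(O))$ for invariant algebras $\cC(O)$. By Theorem \ref{th:construction}, these data form a twisted net.

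An equivalence of extensions intertwines all the operators $\hW(f)$. So it has the form $\one\otimes S$ with $S$ intertwining $V$. Any operator of this form intertwines $T_F$ and $U_q$. By Lemma \ref{lm:local}(2), it is an equivalence exactly when $S$ intertwines $\cC$, $U_\cC$ and $\xi$.
\end{proof}

The tensor product of $\cA$ with any conformal net is an extension, with $q=0$. So in this generality one can expect a structure theorem, but not a list. Note that Definition \ref{def:twisted} involves $p$ only through the form $(\cdot|\cdot)$. As in \cite{Mor23}, this yields the current-current deformation.

\begin{corollary}\label{co:deform}
The orthogonal group of $(\cdot|\cdot)$ acts on the equivalence classes of all extensions of $\cA$. The extension $\cB^g$ is obtained by replacing $q$ with $gq$ in the twisted net of $\cB$. If $g\in\mathrm O(\frh_+)\times\mathrm O(\frh_-)$, there is an isomorphism of nets $\cB\to\cB^g$ carrying $\hW(f)$ to $\hW(gf)$.
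\end{corollary}
\begin{proof}
The replacement changes neither the set $V(\frh)$ nor $Z$, so it gives a twisted net. For $g\in\mathrm O(\frh_+)\times\mathrm O(\frh_-)$, let $S_g$ be the second quantization of $f\mapsto gf$. It commutes with $U_0$. The map $\Ad(S_g\otimes\one)$ fixes $\one\otimes B(\cK)$, and it carries the operators $\hW(f),T_F$ formed with $q$ to the operators $\hW(gf),T_F$ formed with $gq$.
\end{proof}

\begin{proposition}\label{pr:conformal}
For a twisted net $\cC$, the following are equivalent: (a) $\cA_\cC$ is conformal; (b) $\cA_\cC$ is irreducible; (c) $U_\cC$ is trivial as a projective representation.
\end{proposition}
\begin{proof}
Let $\gamma$ be supported in $O$. By Lemma \ref{lm:Uq}(2) and Haag duality, $\one\otimes U_\cC(\gamma)=U_q(\gamma)^*U(\gamma)$ belongs to $\hA(O)'\cap\cA_\cC(O)$. Under (a) it belongs to the center of the factor $\hA(O)$. So it is a scalar under either (a) or (b), and (c) follows because such $\gamma$ generate $\cG$.

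Assume (c). Then (a) holds by Lemma \ref{lm:Uq}(2). By (TN5), $\ker q=\bbC\xi$. As $\xi$ is separating, $\cC(O)^\alpha=\bbC\one$, and (b) follows from Proposition \ref{pr:split}.
\end{proof}

\subsection{Conformal extensions and ergodic actions}
If $U_\cC$ is trivial, then $\cC(O)$ does not depend on $O$. Thus a conformal extension amounts to a charge space with a single invariant algebra $\cC$ and a cyclic unit vector $\xi$, such that
\begin{equation}\label{eq:constant}
 \ker q=\bbC\xi,\qquad Z^2=\one,\qquad Z\cC Z^*\subset\cC'.
\end{equation}
Let $\Gamma\subset\frh$ be the support of $E$, which we call the \textbf{spectrum}. The condition $Z^2=\one$ means that $\Gamma$ is even. We now turn the last condition into commutativity. The first step is a standard property of ergodic actions, cf.\ \cite{Sto74}.

\begin{lemma}\label{lm:group}
Suppose that $\ker q=\bbC\xi$ and that $\xi$ is cyclic and separating for an invariant algebra $\cD$. Then $\Gamma$ is a closed subgroup of $\frh$.
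\end{lemma}
\begin{proof}
As $\xi$ is separating, the Arveson spectrum of $x\in\cD$ is the support of the spectral measure of $x\xi$. Let $\lambda,\mu\in\Gamma$ and $r>0$. By cyclicity, smearing suitable elements with $\alpha$ gives non-zero $x,y\in\cD$ whose spectra lie within distance $r$ of $\lambda$ and $\mu$, respectively. The supremum of the range projections of the $\alpha_s(y^*)$ is a non-zero projection in $\cD^\alpha=\bbC\one$. So $x\alpha_s(y^*)\ne0$ for some $s$. The spectrum of this element lies within distance $2r$ of $\lambda-\mu$. As $\Gamma$ is closed, $\lambda-\mu\in\Gamma$.
\end{proof}

Suppose now that $\Gamma$ is a closed even subgroup. Then $\Gamma=\Gamma_0\oplus\bbZ v_1\oplus\dots\oplus\bbZ v_r$, where the identity component $\Gamma_0$ is a linear subspace. By polarization, $(\cdot|\cdot)$ is integer-valued on $\Gamma$, and therefore
\begin{equation}\label{eq:null}
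 (\Gamma_0|\Gamma)=0.
\end{equation}
The subgroup $2\Gamma$ contains $\Gamma_0$, and it is open and of finite index in $\Gamma$. As for lattices \cite[Section 5.5]{Kac98}, there is a bicharacter $\epsilon$ of $\Gamma/2\Gamma$ with values in $\{\pm1\}$ such that
\[
 \epsilon(\lambda,\lambda)=(-1)^{(\lambda|\lambda)/2},\qquad\lambda\in\Gamma.
\]
For instance, let $\epsilon(v_i,v_j)$ be $(-1)^{(v_i|v_j)}$ for $i<j$, $(-1)^{(v_i|v_i)/2}$ for $i=j$, and $1$ for $i>j$. Thus $Z=\epsilon(q,q)$.

For $x\in B(\cK)$ and a coset $a\in\Gamma/2\Gamma$, let $x_a=\sum_{b\in\Gamma/2\Gamma}E(a+b)xE(b)$ be the component of degree $a$. We define the Klein transformation
\[
 x^\epsilon:=\sum_{a\in\Gamma/2\Gamma}x_a\,\epsilon(a,q).
\]
It is linear and $\sigma$-weakly continuous, and it commutes with $\alpha$. It satisfies $(x^\epsilon)^\epsilon=x$, and $x^\epsilon\xi=x\xi$ for $\xi\in\ker q$.

\begin{lemma}\label{lm:klein}
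If $\cD$ is an invariant von Neumann algebra, so is $\cD^\epsilon$. We have $Z\cD Z^*\subset\cD'$ if and only if $\cD^\epsilon$ is abelian. Another choice of $\epsilon$ conjugates $\cD^\epsilon$ by a unitary function of $q$ which is the identity on $\ker q$.
\end{lemma}
\begin{proof}
Every character of $\Gamma/2\Gamma$ extends to a continuous character of $\frh$. So $x_a$ is a finite linear combination of operators $\alpha_s(x)$, and $\cD$ is the sum of its homogeneous components. For $x,y$ of degrees $a,b$,
\[
 x^\epsilon y^\epsilon=\epsilon(a,b)(xy)^\epsilon,\qquad (x^\epsilon)^*=\epsilon(a,a)(x^*)^\epsilon,\qquad
 ZyZ^*=\epsilon(b,b)\,y\,\epsilon(b,q)\epsilon(q,b).
\]
The first two formulas prove the first assertion. By the third, $x$ commutes with $ZyZ^*$ if and only if $xy=\epsilon(a,b)\epsilon(b,a)yx$. By the first, this is also the condition for $x^\epsilon$ and $y^\epsilon$ to commute.

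Two choices of $\epsilon$ differ by a $\{\pm1\}$-valued bicharacter $\delta$ with $\delta(a,a)=1$. It is symmetric, hence a coboundary: $\delta(a,b)=\chi(a+b)\chi(a)^{-1}\chi(b)^{-1}$ for a function $\chi:\Gamma/2\Gamma\to\mathrm U(1)$ with $\chi(0)=1$. For $x$ of degree $a$ we get $\Ad\chi(q)(x^\epsilon)=\chi(a)x^{\epsilon\delta}$.
\end{proof}

By an \textbf{action} $X$ we mean an abelian von Neumann algebra $L^\infty(X)$ with a faithful normal state $\omega$ and a continuous $\omega$-preserving action $\alpha$ of $\frh$. When the predual is separable, this is a measure-preserving action on a standard probability space, modulo null sets. A \textbf{conjugacy} is an isomorphism of algebras intertwining $\omega$ and $\alpha$. A \textbf{factor of $X$} is an $\alpha$-invariant von Neumann subalgebra.

The GNS space $L^2(X)$, with cyclic vector $\xi$, is a charge space by $V(s)x\xi=\alpha_s(x)\xi$. We denote its spectrum by $\Gamma_X$. The action is \textbf{ergodic} if $\ker q=\bbC\xi$. In this case $\Gamma_X$ is a group by Lemma \ref{lm:group}. If it is also even, we define
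\[
 \cA_X(O):=\cM(O,L^\infty(X)^\epsilon)\quad\text{on }\cF\otimes L^2(X),\qquad U=U_q,\qquad\Omega=\Omega_0\otimes\xi.
\]

\begin{theorem}\label{th:main}
The map $X\mapsto\cA_X$ is a bijection from the conjugacy classes of ergodic actions of $\frh$ with even spectrum onto the equivalence classes of conformal (equivalently, irreducible) extensions of $\cA$. It does not depend on the choices of $\epsilon$. Moreover:
\begin{enumerate}[(1)]
\item The group of self-equivalences of $\cA_X$ is isomorphic to the group of self-conjugacies of $X$.
\item The intermediate nets of $\cA_X$ correspond bijectively to the factors $Y$ of $X$. The extension defined by the intermediate net of $Y$ is equivalent to $\cA_Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lm:klein}, $\cC=L^\infty(X)^\epsilon$ satisfies \eqref{eq:constant}, and $\xi$ is cyclic for it. So $\cA_X$ is a conformal extension by Theorem \ref{th:construction} and Proposition \ref{pr:conformal}. Its class is independent of $\epsilon$ by Lemma \ref{lm:klein} and Theorem \ref{th:general}. We fix one $\epsilon$ for each closed even subgroup.

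Conversely, by Theorem \ref{th:general} and Proposition \ref{pr:conformal}, any conformal extension comes from an invariant algebra $\cC$ with a cyclic and separating vector $\xi$ satisfying \eqref{eq:constant}. Its spectrum is a closed even subgroup by Lemma \ref{lm:group}. By Lemma \ref{lm:klein}, $\cC^\epsilon$ is invariant and abelian. The vector $\xi$ is cyclic for it, hence also separating. So $\cC^\epsilon=L^\infty(X)$ for an ergodic action $X$ with $L^2(X)=\cK$, and $\cC=L^\infty(X)^\epsilon$.

By Theorem \ref{th:general}, the equivalences $\cA_X\to\cA_Y$ correspond to the unitaries $S:L^2(X)\to L^2(Y)$ which intertwine $V$ and $\xi$ and carry $L^\infty(X)^\epsilon$ onto $L^\infty(Y)^\epsilon$. If $S$ intertwines $V$, then $\Gamma_X=\Gamma_Y$ and $\Ad S$ commutes with the Klein transformation. So the last condition says that $SL^\infty(X)S^*=L^\infty(Y)$. These unitaries are exactly those induced by conjugacies. This proves injectivity and (1).

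By Lemma \ref{lm:gauge} and Proposition \ref{pr:split}, an intermediate net has the form $\cM(O,\cD(O))$ with invariant algebras $\cD(O)$. They are unique and contained in $L^\infty(X)^\epsilon$ by Lemma \ref{lm:local}(2). By covariance under $U_q$, they do not depend on $O$. Conversely, every invariant subalgebra $\cD$ gives an intermediate net. The map $\cD\mapsto\cD^\epsilon$ is a bijection onto the factors $Y$ of $X$. By Lemma \ref{lm:local}(3), the resulting extension acts on $\cF\otimes L^2(Y)$. It is $\cA_Y$, formed with the restriction of $\epsilon$ to $\Gamma_Y$.
\end{proof}

\section{Consequences and examples}\label{sec:consequences}
From now on, all actions are ergodic with even spectrum.

\subsection{Point spectrum and the split property}
Let $Q\subset\frh$ be any even subgroup. Let $X_Q$ be the action whose algebra is generated by the shifts $c_\lambda$, $\lambda\in Q$, on $\ell^2(Q)$, with $\alpha_s(c_\lambda)=\rme^{\rmi(s,\lambda)}c_\lambda$ and $\xi=\delta_0$. This is the translation action on the compact dual of the discrete group $Q$. Its spectrum is the closure of $Q$. We write $\cA_Q=\cA_{X_Q}$. If $Q$ is a lattice, this is the net of \cite{AGT25}. Indeed, by \eqref{eq:T1}, $\Ad T_F^*$ takes our generators to the charged representations and twisted shifts used there, with $h=\dot F_\pm$.

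\begin{corollary}\label{co:point}
The conformal extensions whose Hilbert space is a direct sum of irreducible representations of $\cA$ are, up to equivalence, exactly the $\cA_Q$ for even subgroups $Q\subset\frh$. Different subgroups give inequivalent extensions.
\end{corollary}
\begin{proof}
By \eqref{eq:hatW}, the condition says that $q$ has pure point spectrum. The claim is then the Halmos--von Neumann theorem \cite{HvN42}, whose proof does not need separability. Namely, for an eigenvalue $\lambda$, averaging $\rme^{-\rmi(s,\lambda)}\alpha_s(x)$ over large balls shows that the eigenoperators in $L^\infty(X)$ give a dense subspace of $E(\{\lambda\})L^2(X)$. By ergodicity they are the multiples of one unitary. So the eigenvalues form an even group $Q$, and the unitary eigenoperators form an abelian extension of $Q$ by $\mathrm U(1)$. It splits because $\mathrm U(1)$ is divisible, and a splitting gives a conjugacy with $X_Q$.
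\end{proof}

For discrete $Q$ this is \cite[Theorem 5.5]{AGT25}. The next result gives the intrinsic meaning of that restriction. The failure of the split property in certain non-discrete examples was observed in \cite[Section 6]{MTW18}. The proof of (a)$\Rightarrow$(c) uses the familiar idea of averaging over local gauge transformations, cf.\ \cite{Dop82}.

\begin{theorem}\label{th:splitproperty}
For a conformal extension $\cB=\cA_X$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Gamma_X$ is discrete, that is, $\cB$ is equivalent to $\cA_Q$ for an even lattice $Q$.
\item $0$ is an isolated point of the spectrum of $L^++L^-$.
\item $\cB$ has the split property.
\end{enumerate}
They hold whenever $(\cdot|\cdot)$ is non-degenerate on the span of $\Gamma_X$. In particular, they hold if $\Gamma_X$ spans $\frh$ or if $p\in\{0,1\}$.
\end{theorem}
\begin{proof}
Put $\Gamma=\Gamma_X$. The two forms of (a) agree by Corollary \ref{co:point}. The group $\Gamma$ is discrete exactly when $0$ is isolated in it, which is equivalent to (b) by Lemma \ref{lm:Uq}(3). The last assertions follow from \eqref{eq:null}. For the rest, fix $O_1\Subset O$, a profile $F$ localized in $O_1$ and a profile $G$ localized in $O'$. We also write $\omega$ for the vacuum state of $\cB$.

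(c)$\Rightarrow$(a). The split property gives a normal state $\varphi$ on $B(\cH)$ with $\varphi(xy)=\omega(x)\omega(y)$ for $x\in\cB(O_1)$ and $y\in\cB(O')$. Put $\varphi_F=\varphi\circ\Ad T_F$. Let $\cD$ be the degree zero part of $L^\infty(X)$. It is fixed by the Klein transformation, it commutes with $Z$, and $\overline{\cD\xi}=E(2\Gamma)L^2(X)$. For $x,y\in\cD$ and $k=F-G$, \eqref{eq:FG} shows that
\[
 z:=T_F^*\pi_F(x)\pi_G(y)T_F\in\cX_k\otimes\cD
\]
is the function $s\mapsto x\alpha_s(y)$. Replacing $x,y$ by $\alpha_t(x),\alpha_t(y)$, we get $\varphi_F((\id\otimes\alpha_t)(z))=\omega(x)\omega(y)$ for every $t\in\frh$. By ergodicity, the averages of $(\id\otimes\alpha_t)(z)$ over large balls converge $\sigma$-weakly to $(\id\otimes\omega)(z)\otimes\one$. If $\nu$ is the joint distribution of the $J(ke_j)$ in the state $\varphi_F$, we obtain
\[
 \omega(x)\omega(y)=\int_\frh\omega(x\alpha_s(y))\,d\nu(s)=\langle x^*\xi,\hat\nu(q)y\xi\rangle,\qquad
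 \hat\nu(\lambda)=\int_\frh\rme^{\rmi(s,\lambda)}d\nu(s).
\]
So on $E(2\Gamma)L^2(X)$ the operator $\hat\nu(q)$ is the projection onto $\bbC\xi$. The function $\hat\nu$ is continuous with $\hat\nu(0)=1$, so it has no zeros near $0$. As $2\Gamma$ is open in $\Gamma$, the point $0$ is isolated in $\Gamma$.

(a)$\Rightarrow$(c). Let $\cM=\cB(O_1)\vee\cB(O')$. Both regions lie in a common double cone, so $\Omega$ is cyclic and separating for $\cM$. Choose a pair $u$ of smooth functions on $S^1$, supported in the sides of $O$ and equal to $1$ near the closures of the sides of $O_1$. By locality, $\Ad\hW(us+(1-u)t)$ acts as $\Ad(\one\otimes V(s))$ on $\cB(O_1)$ and as $\Ad(\one\otimes V(t))$ on $\cB(O')$. This is a continuous action of $\frh\times\frh$ on $\cM$, and it factors through a compact torus because $Q$ is a lattice. Let $\cE$ be the faithful normal conditional expectation obtained by averaging.

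The operators $\hW(f)\pi_F(c_\lambda^\epsilon)$, with $f\in\cS(O_1)$ and $\lambda\in Q$, span a dense $*$-subalgebra of $\cB(O_1)$. So $\cE$ maps $\cB(O_1)$ onto $\hA(O_1)$, preserving $\omega$. The same holds for $O'$, and $\cE(xy)=\cE(x)\cE(y)$ for $x\in\cB(O_1)$ and $y\in\cB(O')$. Thus the range of $\cE$ is $\hA(O_1)\vee\hA(O')$. By \eqref{eq:tau} and the split property of $\cA_\pm$, this algebra is naturally isomorphic to $\cA(O_1)\otimes\cA(O')$.

Composing $\cE$ with the product of the vacuum states gives a faithful normal state $\varphi$ on $\cM$ with $\varphi(xy)=\omega(x)\omega(y)$. Its GNS representation is an isomorphism $\cM\to\cB(O_1)\otimes\cB(O')$ with $xy\mapsto x\otimes y$. It is spatial, since both algebras have cyclic and separating vectors. The inverse image of $B(\cH)\otimes\one$ under the implementing unitary is a type I factor between $\cB(O_1)$ and $\cB(O')'=\cB(O)$.
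\end{proof}

\subsection{Maximal extensions}
A conformal extension is \textbf{maximal} if it does not arise as a proper intermediate net of a conformal extension.

\begin{corollary}\label{co:maximal}
The maximal conformal extensions of $\cA$ are exactly the $\cA_Q$, where $Q$ is an even lattice of rank $N$ which is contained in no larger even lattice.
\end{corollary}
\begin{proof}
By Theorem \ref{th:main}(2), $\cA_X$ is maximal if and only if $X$ is not a proper factor of an ergodic action with even spectrum. Let $Q$ be as stated, and let $X_Q$ be a factor of $Y$. Then $\Gamma_Y\supset Q$ spans $\frh$, so it is an even lattice by Theorem \ref{th:splitproperty}. Hence $\Gamma_Y=Q$. All eigenvalues are simple, so $Y=X_Q$.

Conversely, let $\cA_X$ be maximal and $\Gamma=\Gamma_X$. Suppose that there is a non-zero $v\in\Gamma_0$. Take a non-trivial weakly mixing flow $\theta$. The product of $X$ with the action $s\mapsto\theta_{(s,v)}$ is ergodic and has spectrum $\Gamma$, a contradiction. So $\Gamma$ is a lattice and $X=X_\Gamma$. It is contained in no larger even subgroup $Q$, since $X_\Gamma$ would be a proper factor of $X_Q$.

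If $\Gamma$ had rank less than $N$, there would be $v\ne0$ with $(v|\Gamma)=0$. If $(v|v)=0$, then $\Gamma+\bbR v$ is a larger even subgroup. Otherwise we scale $v$ so that $(v|v)=\pm2$, and $\Gamma+\bbZ v$ is one.
\end{proof}

\begin{example}
Let $\frh=\bbR\oplus\bbR$, with $p$ the projection onto the first summand. For $R\ne0$, the lattice generated by $\frac1{\sqrt2}(R\oplus R)$ and $\frac1{\sqrt2}(R^{-1}\oplus(-R^{-1}))$ is even and self-dual. By Corollary \ref{co:maximal} and Proposition \ref{pr:conformal}, its net is maximal among all irreducible local extensions of $\cA$. This was expected in \cite[Example 3.3]{AGT25}.
\end{example}

\subsection{Continuous spectrum}
As observed in \cite[Section 4.2]{AGT25}, inequivalent extensions can be isomorphic as nets. When there are no purely chiral charges, we can say exactly when this happens. For $g\in\mathrm O(\frh_+)\times\mathrm O(\frh_-)$, let $X^g$ be the action $s\mapsto\alpha_{g^{-1}s}$. Its generator is $gq$.

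\begin{proposition}\label{pr:iso}
Suppose that $\Gamma_X$ and $\Gamma_Y$ meet $\frh_+\cup\frh_-$ only in $0$. Then $\cA_X$ and $\cA_Y$ are isomorphic as conformal nets if and only if $Y$ is conjugate to $X^g$ for some $g\in\mathrm O(\frh_+)\times\mathrm O(\frh_-)$.
\end{proposition}
\begin{proof}
The condition is sufficient by Corollary \ref{co:deform}. For the converse, we first show that the net determines the subnets $\tau_\pm(\cA_\pm)$. By assumption $\ker q_-=\bbC\xi$, so $\ker L^-=\cF_+\otimes\Omega_-\otimes\xi$. We claim that
\[
 \tau_+(\cA_+(I_+))=\{x\in\cA_X(O):x\Omega\in\ker L^-\}.
\]
One inclusion is clear. Let $x$ belong to the right-hand side and let $F$ be localized in $O$. Then $T_F^*xT_F\in\cA_+(I_+)\otimes B(\cF_-\otimes L^2(X))$. Applying the vector state of $\Omega_-\otimes\xi$ to the second factor gives $y\in\cA_+(I_+)$. Since $T_F$ is the identity on $\cF\otimes\xi$, we have $\tau_+(y)\Omega=x\Omega$, and hence $x=\tau_+(y)$. The same argument applies to $\tau_-$ and to $Y$.

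An isomorphism $S:\cA_X\to\cA_Y$ intertwines $L^\pm$. So it restricts to vacuum-preserving automorphisms of the chiral nets $\cA_\pm$. By \cite[Theorem 6.9]{CKLW18}, the automorphisms of the net of a strongly local unitary vertex operator algebra are the unitary automorphisms of that algebra. The Heisenberg algebra is generated by its weight one space, so these form the group $\mathrm O(\frh_\pm)$. Hence $S\hW(f)S^*=\hW(gf)$ for some $g$. By Corollary \ref{co:deform}, $\cA_{X^g}$ and $\cA_Y$ are equivalent extensions, and Theorem \ref{th:main} applies.
\end{proof}

\begin{example}\label{ex:flows}
Let again $\frh=\bbR\oplus\bbR$ with $\dim p=1$, so that the central charges are $(1,1)$. An ergodic flow $\theta$ gives two actions $s\mapsto\theta_{s_+\pm s_-}$ of $\frh$. Their spectra lie in the null lines $\bbR(1\oplus(\pm1))$, so $Z=\one$ and we can take $\epsilon=1$. Denote the two extensions by $\cA_\theta^\pm$. If $\rme^{\rmi t\kappa}$ implements $\theta_t$ on $L^2(X)$ and $F$ is localized in $O$, then $T_F^*\cA_\theta^\pm(O)T_F$ is generated by
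\[
 W(f)\otimes\rme^{\rmi(\av{\dot F_+f_+}\pm\av{\dot F_-f_-})\kappa},\quad f\in\cS(O),\qquad\text{and}\qquad\one\otimes L^\infty(X).
\]

By \eqref{eq:null}, a closed even subgroup of $\frh$ is either a lattice or one of the two null lines. By Lemma \ref{lm:group}, an ergodic flow has spectrum $\bbR$ exactly when it is faithful, that is, $\theta_t\ne\id$ for $t\ne0$. So the complete list of conformal extensions, without repetition, is:
\begin{itemize}
\item $\cA_Q$, for $Q$ an even lattice;
\item $\cA_\theta^+$ and $\cA_\theta^-$, for $\theta$ a faithful ergodic flow up to conjugacy.
\end{itemize}
By Proposition \ref{pr:iso}, two members of the second family are isomorphic as nets if and only if their flows are conjugate up to time reversal.
\end{example}

\begin{example}
Let $\theta$ be the geodesic flow of a compact hyperbolic surface, with the Liouville measure. It has finite positive entropy, and countable Lebesgue spectrum on the complement of the constants, see e.g.\ \cite{CFS82}. For $r>0$, the flows $t\mapsto\theta_{rt}$ have distinct entropies but unitarily equivalent generators. Entropy is invariant under conjugacy and time reversal.

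By Example \ref{ex:flows}, we obtain a continuum of pairwise non-isomorphic conformal nets on separable Hilbert spaces, in which the representations of $\cA$ and of $\cG$ are all the same. The representation of $\cA$ is the sum of the vacuum sector and a direct integral of sectors with infinite multiplicity. It contains no charged irreducible subrepresentation.
\end{example}

\end{document}
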